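\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\zz}{\mathfrak z}
\newcommand{\lf}{\mathfrak l}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Existence and number of naturally reductive metrics with prescribed Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

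\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the equation $\Ric(g)=cT$ to have a left-invariant naturally reductive solution on a semisimple Lie group of non-compact type, and we find all such solutions. On a simple group, their number is determined by two thresholds. We also prove that, on an arbitrary homogeneous space, at most two constants $c$ admit a naturally reductive or geodesic orbit solution, that $c$ determines its Levi-Civita connection, and that every such solution is a global maximum of the constrained scalar curvature functional.
\end{abstract}

\section{Introduction}

Given a symmetric (0,2)-tensor field $T\ne0$ on a manifold, the prescribed Ricci curvature problem asks for a Riemannian metric $g$ and a constant $c\neq0$ such that
\begin{equation}\label{PRC}
\Ric(g)=cT.
\end{equation}
On a compact homogeneous space with $T$ positive-definite, the invariant solutions are, up to scaling, the critical points of the scalar curvature $S$ under the constraint $\tr_gT=1$; see~\cite{P16}. Many sufficient conditions for solvability come from this principle~\cite{BP,APZ,PZ}. Much less is known about necessary conditions and about the number of solutions. Lauret and Will~\cite{LW} proved a local result: at a holonomy irreducible naturally reductive metric, the kernel of the derivative of the Ricci map consists of scalings only. In the non-compact setting, complete answers are available for unimodular groups of dimension three~\cite{B19}, and spaces with two isotropy summands are treated in~\cite{Ga}.

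Our starting point is the work of Arroyo, Gould and Pulemotov~\cite{AGP} on left-invariant naturally reductive metrics on a non-compact simple Lie group~$G$. Their main theorem~\cite[Theorem~5.10]{AGP} gives sufficient conditions for~\eqref{PRC} to have at least one, or at least two, solutions. They obtain a necessary and sufficient condition and an exact count when the maximal compact subgroup is simple. They leave the semisimple case open.

We solve the problem for every semisimple group of non-compact type (Theorem~\ref{thm_ss}). The admissible constants $c$ are zeros of explicit strictly convex functions of one variable, and each of them determines the metric up to the evident symmetries. For simple $G$, the answer depends on how one component $\tau$ of $T$ compares with two numbers $\tau_-<\tau_+$ computed from the other components. There is one solution if $0<\tau\le\tau_-$ or $\tau=\tau_+$, there are two if $\tau_-<\tau<\tau_+$, and there are none otherwise (Theorem~\ref{thm_simple}). On complex groups, our results include a family of naturally reductive metrics that does not appear in~\cite{AGP}.

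The bound of two turns out not to depend on semisimplicity. We prove it for geodesic orbit metrics on an arbitrary homogeneous space, along with global uniqueness and global maximality (Theorems~\ref{thm_compare} and~\ref{thm_go}). On an arbitrary Lie group $G$, we prove it for the metrics naturally reductive with respect to $G\rtimes K$, where the compact group of automorphisms $K$ may vary with the metric (Theorem~\ref{thm_two}). In that generality, which allows compact factors, the existence criterion takes the form of a convex programme (Theorem~\ref{thm_convex}). We do not bound the number of solutions outside these classes.

The main tool is the identity
\[
\tr_h\Ric(g)-S(h)=\tfrac12|\nabla^g-\nabla^h|_h^2,
\]
valid for every geodesic orbit metric $g$ and every invariant metric~$h$. It is a global counterpart of the formula for the linearised Ricci map in~\cite{LW}. Uniqueness theorems asserting the equality of Levi-Civita connections go back to DeTurck and Koiso~\cite{DK}. As in~\cite{PZ}, we use inverses of metrics as coordinates.

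Section~\ref{sec_nat} describes the metrics we work with, and Section~\ref{sec_ric} computes their curvature. Section~\ref{sec_T} shows to what extent they are determined by the Ricci tensor. Equation~\eqref{PRC} is solved in Section~\ref{sec_cT}. The last two sections deal with simple groups and with examples.

\section{Naturally reductive metrics on Lie groups}\label{sec_nat}

Let $G$ be a connected Lie group with Lie algebra $\g$ and Killing form~$B$. Left-invariant tensor fields are identified with tensors on~$\g$. Since coverings do not affect~\eqref{PRC}, we take $G$ to be simply connected, so that $\Aut(G)=\Aut(\g)$.

\subsection{Arbitrary groups}

Let $K$ be a compact subgroup of $\Aut(\g)$ with Lie algebra~$\kk$. We write $\M_K$ for the set of metrics on $G$ naturally reductive with respect to $G\rtimes K$, and $\N$ for the union of the sets $\M_K$ over all~$K$. Let $\E_K$ be the space of $K$-equivariant linear maps $\phi\colon\g\to\kk$. The reductive complements of $\kk$ in $\g\rtimes\kk$ are the graphs of these maps, and
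\begin{equation}\label{bracket}
[X+\phi(X),Y+\phi(Y)]\equiv[X,Y]+\phi(X)Y-\phi(Y)X\pmod{\kk}.
\end{equation}
Natural reductivity means that the right-hand side is $g$-orthogonal to~$X$. Thus, a $K$-invariant inner product $g$ lies in $\M_K$ if and only if, for some $\phi\in\E_K$,
\begin{equation}\label{NR}
g([X,Y]+\phi(X)Y,X)=0,\qquad X,Y\in\g.
\end{equation}
The Koszul formula gives $g(\nabla^g_XX,Y)=-g([X,Y],X)$. Therefore,~\eqref{NR} says precisely that the Levi-Civita connection $\nabla^g$ equals the left-invariant torsion-free connection
\[
\nabla^\phi_XY=\tfrac12\big([X,Y]-\phi(X)Y-\phi(Y)X\big).
\]

Denoting the Killing form of $\kk$ by $B_\kk$, set
\[
q_K(Z,Z')=B_\kk(Z,Z')-\tr_\g(ZZ'),\qquad Z,Z'\in\kk.
\]
We abbreviate $q_K(Z,Z)$ to $q_K(Z)$.

\begin{lemma}\label{lem_alg}
Let $\phi\in\E_K$, $X\in\g$ and $\rho_X(Y)=\phi(Y)X$. Then
\[
\tr\rho_X=0,\qquad -\tr(\phi(X)+\rho_X)^2=q_K(\phi(X))\ge0.
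\]
\end{lemma}

\begin{proof}
Put $Z=\phi(X)$, and let $\epsilon\colon\kk\to\g$ be evaluation at~$X$. Then $\rho_X=\epsilon\phi$. Equivariance yields $\phi\epsilon=-\ad Z$ and $\phi\circ Z=\ad Z\circ\phi$. Hence $\tr\rho_X=0$, $\tr\rho_X^2=B_\kk(Z,Z)$ and $\tr(Z\rho_X)=-B_\kk(Z,Z)$, which proves the equalities. The $\kk$-module $\g/\ker\phi$ is isomorphic to the ideal $\phi(\g)$ of $\kk$, and this ideal contains~$Z$. Consequently, $q_K(Z)=-\tr(Z^2|_{\ker\phi})\ge0$.
\end{proof}

If~\eqref{NR} holds, the right-hand side of~\eqref{bracket} is a skew-symmetric operator in~$Y$. Taking its trace, we find $\tr\ad X=0$. So $\N$ is empty unless $G$ is unimodular.

\subsection{Semisimple groups of non-compact type}\label{sub_ss}

Suppose $\g$ is a direct sum of non-compact simple ideals $\g_1,\dots,\g_N$. We identify $\g$ with $\ad\g$. Fix a Cartan decomposition $\g=\kk\oplus\pp$, let $K\subset\Aut(\g)$ be the connected subgroup with Lie algebra $\kk$, and put $Q=B|_\pp-B|_\kk$. Set $\pp_a=\pp\cap\g_a$ and $n_a=\dim\pp_a$. Let $\kk_i$, $i\in I_a$, be the simple ideals of $\kk\cap\g_a$. Define $d_i$, $\kappa_i\in(0,1)$ and $m_i$ by
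\[
d_i=\dim\kk_i,\qquad B_{\kk_i}=\kappa_iB|_{\kk_i},\qquad m_i=d_i(1-\kappa_i).
\]
Whenever $i$ and $a$ occur in one formula, it is understood that $i\in I_a$.

We call $a$ \emph{Hermitian} if $\kk\cap\g_a$ has non-trivial centre. That centre is then spanned by a $Q$-unit vector $Z_a$, and the vectors $Z_a$ form a basis of the centre $\zz$ of~$\kk$. We call $a$ \emph{complex} if $\g_a$ is a complex Lie algebra, with complex structure~$J$. In that case, $\kk\cap\g_a$ is a single ideal $\kk_i$, $\pp_a=J\kk_i$ and $\kappa_i=\frac12$. By~\cite[Section~3]{AGP},
\begin{equation}\label{half}
\sum_{i\in I_a}m_i=\begin{cases}n_a/2-1&\text{if $a$ is Hermitian},\\ n_a/2&\text{otherwise}.\end{cases}
\end{equation}

The $K$-modules $\kk_i$ and $\pp_a$ are non-trivial and irreducible. The only equivalences between them are the multiples of $J\colon\kk_i\to\pp_a$ for complex~$a$. Indeed, $\kk\cap\g_a$ acts faithfully on $\pp_a$, and this action determines the bracket on $\pp_a$ through the invariance of~$B$. It follows that a $K$-invariant inner product $g$ is given by
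\begin{equation}\label{metric}
\begin{gathered}
g|_{\kk_i}=\alpha_iQ,\qquad g(Z_a,Z_b)=A_{ab},\qquad g|_{\pp_a}=\beta_aQ\quad\text{($a$ not complex)},\\
g(X+JY,X+JY)=\alpha_i|X+s_aY|_Q^2+\beta_a|Y|_Q^2\quad\text{($a$ complex, $X,Y\in\kk_i$)},
\end{gathered}
\end{equation}
with all other pairings zero. Here $\alpha_i,\beta_a>0$, $s_a\in\R$, and $A$ is a positive-definite matrix. We put $s_a=0$ if $a$ is not complex and $A_{aa}=0$ if $a$ is not Hermitian. Define
\[
u_a=\frac1{\beta_a},\qquad v_i=\frac1{\alpha_i}+s_a^2u_a,\qquad w_a=-s_au_a,\qquad D=\diag(u_a)_{a\text{ Hermitian}}.
\]
Relative to $Q$, the inverse of $g$ has the entries $v_i$ on $\kk_i$, $u_a$ on $\pp_a$, $A^{-1}$ on $\zz$, and $w_a$ between $\kk_i$ and~$J\kk_i$.

\begin{proposition}\label{prop_class}
Every $K$-invariant inner product on $\g$ lies in~$\M_K$. Conversely, a left-invariant metric on $G$ that is naturally reductive with respect to some transitive group of isometries is $K$-invariant for some Cartan decomposition.
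\end{proposition}

\begin{proof}
Define $\Lambda$ by $g(\Lambda\,\cdot,\cdot)=B$. Substituting $X=\Lambda U$, we see that~\eqref{NR} is equivalent to
\begin{equation}\label{commuting}
[fU,U]=0\quad\text{for all }U\in\g,\qquad\text{where } f=\Lambda+\phi\Lambda.
\end{equation}
For $g$ as in~\eqref{metric}, let $f$ act on $\g_a$ as the scalar $u_a-w_aJ$. Then $[fU,U]=0$. Moreover, $f-\Lambda$ equals $0$ on $\pp$, $u_a+v_i$ on $\kk_i$, and $D+A^{-1}$ on~$\zz$. Thus $\phi=(f-\Lambda)\Lambda^{-1}$ lies in $\E_K$, and $g\in\M_K$. This map $\phi$ vanishes on the $g$-orthogonal complement of $\kk$, and
\begin{equation}\label{phi}
\phi|_{\kk_i}=-\alpha_i(u_a+v_i),\qquad \phi|_\zz=-(D+A^{-1})A.
\end{equation}

For the converse, we use Gordon's theorem~\cite{G82} that a transitive connected semisimple group of isometries of non-compact type is normal in the connected isometry group. The isometry algebra is therefore $\g\rtimes\kk'$, and we may choose the Cartan decomposition so that $\kk'\subset\kk$. A naturally reductive complement is the graph of a linear map $\phi\colon\g\to\kk'$ satisfying~\eqref{NR}, and hence~\eqref{commuting}.

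The form $B([fX,Y],Z)$ is then totally skew. This gives $\ad(fX)=f^*\ad X$, where $f^*$ is the $B$-adjoint. Consequently,
\[
B(fX,Y)-B(fY,X)=\tr(f^*\ad[X,Y])=\tr\ad(f[X,Y])=0.
\]
So $f=f^*$, and $f$ commutes with $\ad\g$; cf.~\cite{BZ}. By Schur's lemma, $f$ acts on $\g_a$ as a real or complex scalar~$\lambda_a$. The operator $f-\Lambda$ is $B$-symmetric with values in $\kk'$, so it vanishes on the $B$-orthogonal complement $\kk'^\perp\supset\pp$. Hence $B(f\cdot,\cdot)$ is positive-definite on~$\kk'^\perp$. In particular, $\operatorname{Re}\lambda_a>0$ for all $a$, which makes $B(f\cdot,\cdot)$ negative-definite on~$\kk$. We conclude that $\kk\cap\kk'^\perp=0$, that is, $\kk'=\kk$.
\end{proof}

\begin{remark}
In the absence of complex factors, Proposition~\ref{prop_class} is Gordon's classification~\cite[Section~5]{G85}. The metrics with $s_a\ne0$ are missing from its statement in~\cite[Theorem~2.1]{AGP}. By~\eqref{system} below, they never solve~\eqref{PRC} for the diagonal tensors $T$ studied in that paper.
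\end{remark}

\section{The Ricci curvature}\label{sec_ric}

Let a Lie group $\Gamma$ act transitively on a connected manifold~$M$. A $\Gamma$-invariant metric is a \emph{geodesic orbit metric} if each of its geodesics is an orbit of a one-parameter subgroup of~$\Gamma$. Metrics naturally reductive with respect to $\Gamma$ have this property.

\begin{theorem}\label{thm_compare}
Let $g$ and $h$ be $\Gamma$-invariant metrics on~$M$. If $g$ is a geodesic orbit metric, then
\begin{equation}\label{compare}
\tr_h\Ric(g)-S(h)=\tfrac12|\nabla^g-\nabla^h|_h^2.
\end{equation}
In particular, $\Ric(h)=\Ric(g)$ if and only if $\nabla^h=\nabla^g$.
\end{theorem}

We deduce this from a pointwise statement.

\begin{lemma}\label{lem_point}
Let $h$ be a Riemannian metric and $\nabla$ a torsion-free connection. Assume that the volume density of $h$ is $\nabla$-parallel and that $(\nabla_Xh)(X,X)=0$ for all~$X$. If $C=\nabla-\nabla^h$ and $(e_i)$ is an $h$-orthonormal frame, then
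\[
\tr_h\Ric(\nabla)-S(h)=-\sum_i\tr\big(C(e_i,\cdot)^2\big)=\tfrac12|C|_h^2.
\]
\end{lemma}

\begin{proof}
The components $C_{ijk}=h(C(e_i,e_j),e_k)$ are symmetric in $i$ and~$j$. The two assumptions mean that
\[
\sum_jC_{ijj}=0,\qquad C_{ijk}+C_{jki}+C_{kij}=0.
\]
Together, these imply that all traces of $C$ vanish. The curvature tensors of $\nabla$ and $\nabla^h$, evaluated on $X,Y,Z$, differ by
\[
(\nabla^h_XC)(Y,Z)-(\nabla^h_YC)(X,Z)+C(X,C(Y,Z))-C(Y,C(X,Z)).
\]
Put $X=e_j$ and $Y=Z=e_i$, pair with $e_j$, and sum. Only the last term survives, and it gives $-\sum C_{ijk}C_{ikj}$. This is the first equality. Multiplying the cyclic identity by $C_{ijk}$ and summing, we get $|C|_h^2+2\sum C_{ijk}C_{ikj}=0$, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_compare}]
The volume densities of $g$ and $h$ differ by a constant factor. Every $g$-geodesic is an orbit of a one-parameter group of $h$-isometries, so its $h$-speed is constant. Hence $(\nabla^g_Xh)(X,X)=0$, and Lemma~\ref{lem_point} applies to $\nabla=\nabla^g$.
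\end{proof}

Let $G$ be unimodular and $K\subset\Aut(\g)$ compact. Take $\phi\in\E_K$ and a $K$-invariant inner product~$h$. Then $\tr\nabla^\phi_X=0$ by Lemma~\ref{lem_alg}, and $h(\nabla^\phi_XX,X)=0$. Lemma~\ref{lem_point} gives
\begin{equation}\label{compare_phi}
\tr_h\Ric(\nabla^\phi)-S(h)=\tfrac12|\nabla^\phi-\nabla^h|^2_h.
\end{equation}
The connection $\nabla^0$ has Ricci tensor $-\frac14B$. Applying Lemma~\ref{lem_point} to $\nabla^0$ and using Lemma~\ref{lem_alg}, we obtain the following formula.

\begin{corollary}\label{cor_scalar}
If $g\in\M_K$ and $\nabla^g=\nabla^\phi$ with $\phi\in\E_K$, then
\[
4S(g)=-\tr_gB-\tr_g(\phi^*q_K).
\]
\end{corollary}

The next result extends~\cite[Theorem~3.6]{AGP}, whose compact prototype is in~\cite{DZ}.

\begin{proposition}\label{prop_ric}
In the setting of Section~\ref{sub_ss}, let $g$ be given by~\eqref{metric}, and put $x_i=(1+s_a^2)\alpha_i/\beta_a$. Then $\Ric(g)$ is the $K$-invariant form with
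\begin{align*}
\Ric(g)|_{\kk_i}&=\tfrac14\big(\kappa_i+(1-\kappa_i)x_i^2\big)Q,\qquad\qquad \Ric(g)|_\zz=\tfrac14AD^2A,\\
\Ric(g)|_{\pp_a}&=-\frac1{2n_a}\Big(n_a+A_{aa}u_a+\sum_{i\in I_a}m_i\big(x_i-\tfrac12s_a^2(1+x_i)^2\big)\Big)Q,\\
\Ric(g)(X,JY)&=\tfrac18s_a(1+x_i)^2Q(X,Y)\qquad\text{($a$ complex, $X,Y\in\kk_i$)}.
\end{align*}
\end{proposition}

\begin{proof}
The form $q_K$ equals $(1-\kappa_i)Q$ on $\kk_i$ and $Q$ on~$\zz$. Since $1/\alpha_i=v_i-w_a^2/u_a$, Corollary~\ref{cor_scalar} and~\eqref{phi} yield
\[
4S(g)=\sum_id_iv_i-\sum_an_au_a-\sum_i\frac{m_i(u_a+v_i)^2}{v_i-w_a^2/u_a}-2\tr D-\tr(AD^2).
\]
The function $\tr_h\Ric(g)$ is linear in $h^{-1}$. By~\eqref{compare}, it dominates $S(h)$ on $\M_K$, with equality at $h=g$. It is therefore the differential of $S$ at $g$ in the variable~$h^{-1}$. As $\alpha_i(u_a+v_i)=1+x_i$, we have
\begin{align*}
4\,\partial_{v_i}S&=d_i-m_i(1-x_i^2),\qquad\qquad 4\,\partial_{w_a}S=2m_is_a(1+x_i)^2,\\
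4\,\partial_{u_a}S&=-2n_a-2A_{aa}u_a-\sum_{i\in I_a}m_i\big(2x_i-s_a^2(1+x_i)^2\big),
\end{align*}
where the last line uses~\eqref{half}. Dividing by $4d_i$, $8d_i$ and $4n_a$, respectively, gives three of the formulas. The fourth holds because the gradient of $-\tr(AD^2)$ with respect to $A^{-1}$ is $AD^2A$.
\end{proof}

\section{Metrics with prescribed Ricci curvature}\label{sec_T}

Theorem~\ref{thm_compare} compares metrics invariant under the same group. In this section, $G$ is an arbitrary simply connected Lie group, and we compare metrics lying in different sets~$\M_K$. Let $\Aut(\g,T)$ be the group of automorphisms preserving a symmetric form~$T$. It is a real algebraic group, so it has finitely many components. Hence it has a maximal compact subgroup $K_T$ containing a conjugate of each of its compact subgroups; see~\cite[Chapter~XV]{Ho}.

\begin{theorem}\label{thm_unique}
If $g,g'\in\N$ and $\Ric(g)=\Ric(g')=T$, then some element of $\Aut(\g,T)$ takes $\nabla^g$ to~$\nabla^{g'}$. If $g$ is holonomy irreducible, this element takes $g$ to a multiple of~$g'$.
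\end{theorem}

The key step is to show that the connection inherits symmetries from the Ricci tensor.

\begin{lemma}\label{lem_inherit}
Let $K\subset L$ be compact subgroups of $\Aut(\g)$. Suppose $g\in\M_K$ and $\Ric(g)$ is $L$-invariant. Let $\bar g^{-1}$ be the average of $g^{-1}$ over~$L$. Then $\bar g\in\M_L$ and $\nabla^{\bar g}=\nabla^g$.
\end{lemma}

\begin{proof}
Let $\lf$ be the Lie algebra of~$L$. Choose $\phi\in\E_K$ satisfying~\eqref{NR}, and set $\psi=\phi g^{-1}\colon\g^*\to\lf$. Then~\eqref{NR} reads
\[
p\big([g^{-1}p,Y]+\psi(p)Y\big)=0,\qquad p\in\g^*,\ Y\in\g.
\]
This condition is linear in the pair $(g^{-1},\psi)$ and is preserved by the action of $L$ on such pairs. It therefore holds for the average $(\bar g^{-1},\bar\psi)$. Thus $\bar g\in\M_L$, with associated map $\bar\phi=\bar\psi\bar g\in\E_L$.

Every $L$-invariant form has the same trace with respect to $g$ and~$\bar g$. This applies to $\Ric(g)$ and~$B$. By Theorem~\ref{thm_compare} and Corollary~\ref{cor_scalar},
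\begin{equation}\label{defect}
2|\nabla^g-\nabla^{\bar g}|^2_{\bar g}=4S(g)-4S(\bar g)=\tr_{\bar g}(\bar\phi^*q_L)-\tr_g(\phi^*q_K).
\end{equation}
We will show that the right-hand side is non-positive.

Equip $\lf$ with the $L$-invariant norm $|Z|^2=-\tr_\g Z^2$. Let $\pi$ be the orthogonal projection onto the ideal $\bar\phi(\g)$. It is a Lie algebra homomorphism commuting with~$L$. Take a $g$-orthonormal basis $(e_j)$, so that $\psi=\sum e_j\otimes\phi(e_j)$. The sum $\sum q_L(\pi\phi(e_j),\bar\phi(e_j))$ is the value at $\psi$ of an $L$-invariant linear functional on $\g\otimes\lf$. It thus equals the value at $\bar\psi$, which is $\tr_{\bar g}(\bar\phi^*q_L)$. By Lemma~\ref{lem_alg}, $q_L$ is non-negative on $\bar\phi(\g)$. Consequently,
\[
0\le\sum_jq_L\big(\pi\phi(e_j)-\bar\phi(e_j)\big)=\sum_jq_L(\pi\phi(e_j))-\tr_{\bar g}(\bar\phi^*q_L).
\]
It remains to check that
\begin{equation}\label{qq}
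q_K(Z)-q_L(\pi Z)=|Z-\pi Z|^2+B_\kk(Z,Z)-B_\lf(\pi Z,\pi Z)
\end{equation}
is non-negative for $Z$ in the ideal $\phi(\g)$ of~$\kk$. This quadratic form is $\ad\kk$-invariant, so we may treat the centre and the simple ideals $\mathfrak s$ of $\phi(\g)$ separately. On the centre, $B_\kk=0$, while $B_\lf\le0$. If $\pi$ is injective on $\mathfrak s$, then restricting the skew-symmetric operator $\ad(\pi Z)$ to $\pi\mathfrak s$ shows that $-B_\lf(\pi Z,\pi Z)\ge-B_\kk(Z,Z)$ for $Z\in\mathfrak s$. If $\pi\mathfrak s=0$, then~\eqref{qq} equals $q_K(Z)$, which is non-negative by Lemma~\ref{lem_alg}. Hence~\eqref{defect} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unique}]
Suppose $g\in\M_K$. Then $K$ preserves~$T$. After moving $g$ by an element of $\Aut(\g,T)$, we may assume $K\subset K_T$. By Lemma~\ref{lem_inherit}, $\nabla^g$ is the Levi-Civita connection of a metric in~$\M_{K_T}$. The same reasoning applies to~$g'$. The two resulting metrics in $\M_{K_T}$ have equal Ricci tensors, so their connections coincide by Theorem~\ref{thm_compare}. The last assertion follows from Schur's lemma.
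\end{proof}

\section{Metrics with Ricci curvature prescribed up to scaling}\label{sec_cT}

We now turn to~\eqref{PRC}. Recall that $T\ne0$ and $c\ne0$.

\subsection{Global maxima and the number of constants}

\begin{theorem}\label{thm_go}
Let $\Gamma$ act transitively on $M$, and let $g$ be a geodesic orbit metric with $\Ric(g)=cT$.
\begin{enumerate}
\item The metric $g$ is a global maximum of $S$ among all $\Gamma$-invariant metrics $h$ with $\tr_hT=\tr_gT$.
\item If $g'$ is a geodesic orbit metric with $\Ric(g')=c'T$ and $c<c'$, then $\tr_gT>0>\tr_{g'}T$.
\end{enumerate}
Consequently,~\eqref{PRC} has a geodesic orbit solution for at most two values of $c$, and for at most one if $T$ is semidefinite.
\end{theorem}

\begin{proof}
By~\eqref{compare}, $S(h)\le c\tr_hT=S(g)$. This proves statement~1. In statement~2, the Ricci tensors of $g$ and $g'$ differ, so their connections differ. Using~\eqref{compare} twice, we obtain $(c'-c)\tr_gT>0$ and $(c-c')\tr_{g'}T>0$. Given three constants, the trace of $T$ with respect to the middle solution would be both positive and negative.
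\end{proof}

\begin{theorem}\label{thm_two}
Let $T$ be a left-invariant symmetric (0,2)-tensor field on a Lie group~$G$. For each $c$, equation~\eqref{PRC} is solvable in $\N$ if and only if it is solvable in~$\M_{K_T}$. This happens for at most two values of $c$, and for at most one if $T$ is semidefinite. For each value, the Levi-Civita connection of the solution is unique up to $\Aut(\g,T)$.
\end{theorem}

\begin{proof}
We have $\Aut(\g,cT)=\Aut(\g,T)$. The proof of Theorem~\ref{thm_unique} thus turns a solution in $\N$ into one in~$\M_{K_T}$. Now apply Theorem~\ref{thm_go} with $\Gamma=G\rtimes K_T$, and Theorem~\ref{thm_unique}.
\end{proof}

\subsection{Existence on arbitrary groups}

The two candidates for $c$ can be located in advance. We may assume $G$ is unimodular. Define
\[
\mathcal C=\{(\phi,t)\in\E_{K_T}\times\R\mid\Ric(\nabla^\phi)\le tT\},
\]
and let $\mathcal I$ be the projection of $\mathcal C$ to~$\R$. The form $\Ric(\nabla^\phi)$ is symmetric because $\nabla^\phi$ preserves a volume form.

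\begin{theorem}\label{thm_convex}
The set $\mathcal C$ is convex. Equation~\eqref{PRC} has no solution in $\N$ unless $c$ is the least or the greatest element of the interval~$\mathcal I$. For such $c$, choose any $\phi$ with $(\phi,c)\in\mathcal C$. Then~\eqref{PRC} is solvable in $\N$ if and only if $\Ric(\nabla^\phi)=cT$ and the linear system~\eqref{NR} has a $K_T$-invariant positive-definite solution~$g$.
\end{theorem}

\begin{proof}
A $K_T$-invariant symmetric form is positive-semidefinite if its trace is non-negative for every $K_T$-invariant inner product~$h$. To see this, let $h^{-1}$ tend to the average of $X\otimes X$ for $X\in\g$. By~\eqref{compare_phi}, $\tr_h\Ric(\nabla^\phi)$ is convex in $\phi$ for every such~$h$. Hence $\mathcal C$ is convex.

Suppose~\eqref{PRC} has a solution $g\in\N$. By Theorem~\ref{thm_two}, we may take $g\in\M_{K_T}$, so $c\in\mathcal I$. For any $(\phi,t)\in\mathcal C$, formula~\eqref{compare_phi} gives
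\[
(t-c)\tr_gT\ge\tfrac12|\nabla^\phi-\nabla^g|_g^2.
\]
If $\tr_gT\neq0$, then $c$ is an endpoint of~$\mathcal I$. If $\tr_gT=0$, then $\nabla^\phi=\nabla^g$. In this case, $(t-c)T$ is positive-semidefinite and traceless, and $\mathcal I=\{c\}$. Finally, for $t=c$ we always get $\nabla^\phi=\nabla^g$. This proves that the stated conditions are necessary. They are sufficient because~\eqref{NR} means $\nabla^g=\nabla^\phi$.
\end{proof}

\subsection{Existence on semisimple groups of non-compact type}\label{sub_exist}

We return to the setting of Section~\ref{sub_ss}. By Propositions~\ref{prop_class} and~\ref{prop_ric}, a left-invariant naturally reductive solution of~\eqref{PRC} can exist only if, for some Cartan decomposition, $T$ is $K$-invariant and definite on~$\kk$. Fix such a decomposition. If a solution is invariant under the group $K'$ of another one, then $K$ and $K'$ are maximal compact subgroups of the identity component of $\Aut(\g,T)$, and so they are conjugate in it. Thus, every solution is carried into $\M_K$ by an automorphism preserving~$T$.

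Changing the sign of $T$ if necessary, we can write
\begin{equation}\label{T}
\begin{gathered}
T|_{\kk_i}=T_iQ,\qquad T(Z_a,Z_b)=W_{ab},\qquad T|_{\pp_a}=-\tau_aQ\quad\text{($a$ not complex)},\\
T(X+JY,X+JY)=T_i|X+\theta_aY|_Q^2-\tau_a|Y|_Q^2\quad\text{($a$ complex)},
\end{gathered}
\end{equation}
with $T_i>0$, $W$ positive-definite and $\tau_a,\theta_a\in\R$. Put $\theta_a=0$ if $a$ is not complex. Let $c_0=\max_i\kappa_i/(4T_i)$, with $c_0=0$ if $\kk$ is abelian. For $c\ge c_0$, define
\begin{align*}
x_i(c)&=\sqrt{\frac{4cT_i-\kappa_i}{1-\kappa_i}},\qquad\qquad y_a(c)=2n_a\tau_ac-\Phi_a(c),\\
\Phi_a(c)&=n_a+\sum_{i\in I_a}m_ix_i(c)\Big(1+\theta_a^2\,\frac{1+x_i(c)^2}{(1+x_i(c))^2}\Big).
\end{align*}

The simple factors interact through~$W$. Join two Hermitian indices $a\neq b$ by an edge if $W_{ab}\ne0$. We call the connected components of the resulting graph on $\{1,\dots,N\}$ \emph{blocks}. If $a$ is not Hermitian, then $\{a\}$ is a block, and we put $F_{\{a\}}=y_a$. For a non-empty set $E$ of Hermitian indices, let $W_E$ be the corresponding principal submatrix, and define
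\begin{align*}
\nu(u)&=\tr\sqrt{\diag(u)\,W_E\diag(u)},\qquad u\in[0,\infty)^E,\\
F_E(c)&=\max_{\nu(u)=1}\ \sum_{a\in E}y_a(c)u_a-2\sqrt c.
\end{align*}
The maximum is taken over a compact set. Finally, let $F_\emptyset=-\infty$.

\begin{theorem}\label{thm_ss}
Let $G$ be semisimple of non-compact type, and let $T$ be given by~\eqref{T}. Equation~\eqref{PRC} has a left-invariant naturally reductive solution if and only if $c>c_0$ and, for every block~$E$,
\begin{equation}\label{criterion}
F_E(c)=0\qquad\text{and}\qquad F_{E\setminus\{a\}}(c)<0\quad\text{for all }a\in E.
\end{equation}
The functions $F_E$ with $E\neq\emptyset$ are strictly convex, so at most two constants $c$ qualify. For each of them, the solution in $\M_K$ is unique up to independent scalings of the ideals $\bigoplus_{a\in E}\g_a$, where $E$ runs through the blocks.
\end{theorem}

We need a property of~$\nu$. The matrix square root below is familiar from the theory of weighted square-root measurements of quantum states; see~\cite{Mo}.

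\begin{lemma}\label{lem_nu}
Let $E$ be a block of Hermitian indices, $u\in(0,\infty)^E$, $D=\diag(u)$ and $P=\sqrt{DW_ED}$. Then $\partial_a\nu(u)=P_{aa}/u_a$. For $u'\in[0,\infty)^E$,
\[
\sum_{a\in E}\partial_a\nu(u)\,u'_a\le\nu(u'),
\]
with equality if and only if $u'$ is a multiple of~$u$.
\end{lemma}

\begin{proof}
Put $D'=\diag(u')$ and $V=PD^{-1}D'$. Then $V^{\mathsf T}V=D'W_ED'$. By the singular value decomposition,
\[
\sum_aP_{aa}u_a'/u_a=\tr V\le\tr\sqrt{V^{\mathsf T}V}=\nu(u'),
\]
and equality forces $V$ to be symmetric. In that case, the diagonal matrix $D^{-1}D'$ commutes with $P$, and hence with $P^2=DW_ED$. Since $E$ is connected, $D^{-1}D'$ is scalar. Conversely, equality holds for multiples of~$u$. As $\nu$ is smooth near $u$, the linear function on the left is its differential there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ss}]
As explained above, we may work in~$\M_K$. Use $x_i>0$, $u_a>0$, $s_a$ and $A$ as coordinates. By Proposition~\ref{prop_ric}, equation~\eqref{PRC} holds if and only if $c>c_0$ and
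\begin{equation}\label{system}
x_i=x_i(c),\qquad s_a=\theta_a\frac{1+x_i^2}{(1+x_i)^2},\qquad AD^2A=4cW,\qquad A_{aa}u_a=y_a(c).
\end{equation}
Only the last equation for complex $a$ requires comment. There $8cT_i=1+x_i^2$, and the $\pp_a$-component of~\eqref{PRC} is
\[
c\tau_a=cT_i\theta_a^2+\frac{2+x_i}4-\frac{s_a^2(1+x_i)^2}8=\frac{2+x_i}4+\frac{\theta_a^2x_i(1+x_i^2)}{4(1+x_i)^2},
\]
which says that $y_a(c)=0$.

The first two equations in~\eqref{system} determine $x_i$ and~$s_a$. The third means $(DAD)^2=4cDWD$. Its only positive-definite solution is
\[
A=2\sqrt c\,D^{-1}\sqrt{DWD}\,D^{-1},
\]
and this matrix is block-diagonal. For non-Hermitian $a$, the last equation is $F_{\{a\}}(c)=0$, and $u_a$ is free. On a Hermitian block $E$, Lemma~\ref{lem_nu} turns it into
\begin{equation}\label{gradient}
y_a(c)=2\sqrt c\,\partial_a\nu(u),\qquad a\in E.
\end{equation}

Suppose $u\in(0,\infty)^E$ solves~\eqref{gradient}. By Lemma~\ref{lem_nu}, the maximum in the definition of $F_E(c)$ equals $2\sqrt c$ and is attained only at $u/\nu(u)$. This proves~\eqref{criterion} and the uniqueness of $u$ up to scaling. Conversely,~\eqref{criterion} implies that the homogeneous function $\sum y_a(c)u_a-2\sqrt c\,\nu(u)$ is non-positive on $[0,\infty)^E$ and vanishes at an interior point. Its gradient vanishes at that point, which gives~\eqref{gradient}.

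It remains to prove convexity. Each $x_i(c)$ is increasing and strictly concave. For complex~$a$,
\[
\frac{2x_i(1+x_i^2)}{(1+x_i)^2}=\frac{\xi\eta}{\xi+\eta},\qquad \xi=8cT_i,\quad\eta=2x_i(c).
\]
The function $\xi\eta/(\xi+\eta)$ is concave and increasing in both variables. Hence every $\Phi_a$ is non-decreasing and concave, strictly so if $I_a\neq\emptyset$. In particular, $y_a$ is strictly convex for non-Hermitian~$a$. For a set $E$ of Hermitian indices, $F_E$ is a maximum of convex functions plus the strictly convex function $-2\sqrt c$.
\end{proof}

\section{The case where $G$ is simple}

Let $G$ be non-compact and simple. We drop the index~$a$. As in~\cite{AGP}, we count the centre of $\kk$, if it is non-trivial, among the ideals $\kk_i$, with $d_i=m_i=1$, $\kappa_i=0$ and $T_i=W$. The sum defining $\Phi$ now includes this ideal. The tensors considered in~\cite{AGP} are those with $\theta=0$ and $\tau=T_\pp>0$. Set
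\[
\Psi(c)=\frac{\Phi(c)}{2nc}.
\]
When $\theta=0$, which is automatic unless $\g$ is complex,
\[
\Psi(c)=\frac1{2c}\Big(1+\frac1n\sum_id_i\sqrt{(1-\kappa_i)(4cT_i-\kappa_i)}\Big).
\]
If $\g\not\cong\mathfrak{sl}(2,\R)$, then $c_0>0$, and we define
\[
\tau_-=\Psi(c_0),\qquad\tau_+=\max_{c\ge c_0}\Psi(c).
\]
For $\g\cong\mathfrak{sl}(2,\R)$, put $\tau_-=\tau_+=\infty$.

\begin{theorem}\label{thm_simple}
Let $T$ be given by~\eqref{T}. Count the pairs $(g,c)$ with $g\in\M_K$ satisfying~\eqref{PRC} up to scaling of~$g$.
\begin{enumerate}
\item If $\tau\le0$ or $\tau>\tau_+$, there are none.
\item If $0<\tau\le\tau_-$, there is exactly one, and $\tr_gT<0$.
\item If $\tau_-<\tau<\tau_+$, there are exactly two. The one with the smaller $c$ has $\tr_gT>0$, and the other has $\tr_gT<0$.
\item If $\tau=\tau_+$, there is exactly one, and $\tr_gT=0$.
\end{enumerate}
Unless $\g\cong\mathfrak{sl}(2,\R)$, we have $0<\tau_-<\tau_+<\infty$, so all four cases occur.
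\end{theorem}

\begin{proof}
Condition~\eqref{criterion} reduces to $\tau=\Psi(c)$. By Theorem~\ref{thm_ss}, the pairs correspond bijectively to the roots $c>c_0$ of this equation.

Suppose $c_0>0$. The function $\Phi$ is strictly concave, and $\Phi'(c)\to\infty$ as $c\to c_0$. Hence $2nc^2\Psi'=c\Phi'-\Phi$ is strictly decreasing and is positive near~$c_0$. Also, $\Psi>0$, and $\Psi(c)\to0$ as $c\to\infty$. It follows that $\Psi'$ has exactly one zero, and that $\Psi$ rises from $\tau_-$ to $\tau_+$ and then falls to~$0$. For $\mathfrak{sl}(2,\R)$, the function $\Psi(c)=(1+\sqrt{cW})/(2c)$ has negative derivative and range $(0,\infty)$. This gives the number of roots in every case.

For $t>c_0$, let $g_t$ be the metric with $\beta=1$ determined by the first two equations in~\eqref{system} with $c=t$. Then
\[
\Ric(g_t)=tT+t(\tau-\Psi(t))Q|_\pp.
\]
Let $c$ be a root. By~\eqref{compare}, the function $t\mapsto\tr_{g_c}\Ric(g_t)$ has a minimum at $t=c$. Differentiating, we get $\tr_{g_c}T=nc\Psi'(c)$, which yields the signs.
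\end{proof}

\begin{remark}
Theorem~\ref{thm_simple} says exactly when $S$ has a critical point on each of the sets $\tr_gT=1$, $\tr_gT=-1$ and $\tr_gT=0$ studied in~\cite[Section~5]{AGP}. By Theorem~\ref{thm_go}, every such point is a global maximum. In particular, the conditions for a saddle and for a non-global local maximum in~\cite[Theorem~5.8]{AGP} are never satisfied.
\end{remark}

\section{Examples}

\begin{example}
Let $\g=\mathfrak{so}(4,4)$. Then $n=16$, and $\kk$ has four simple ideals, each with $d_i=3$ and $\kappa_i=\frac13$. Take $T_i=1$ for all~$i$. In terms of $x=x_i(c)$,
\[
\Psi=\frac{3(2+x)}{1+2x^2},\qquad\tau_-=6,\qquad\tau_+=3+\frac{9\sqrt2}4.
\]
A solution exists if and only if $0<\tau\le\tau_+$, and there are two if and only if $6<\tau<\tau_+$. The sufficient condition in~\cite[Theorem~5.10]{AGP} reads $128\tau^2-192\tau-9<0$, that is, $\tau<\tau_+/4$. It covers a quarter of the true range and none of the tensors with two solutions.
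\end{example}

\begin{example}
Let $\g$ be any complex simple Lie algebra. Then
\[
\frac\Psi{T_1}=\frac{2(2+x)}{1+x^2}+\frac{2\theta^2x}{(1+x)^2},\qquad\tau_-=4T_1.
\]
For $\theta=0$, we get $\tau_+=(2+\sqrt5)T_1$, in agreement with~\cite[Example~7.1]{AGP}. If $0<\tau<\min\{4,\theta^2\}T_1$, a solution exists even though $T$ is positive-definite on both $\kk$ and~$\pp$.
\end{example}

\begin{example}
Let $\g=\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$ and $W_{12}\ne0$. By~\eqref{system}, solvability requires $\tau_1,\tau_2>0$. Assume this, and put
\[
k=\sqrt{1-\frac{W_{12}^2}{W_{11}W_{22}}},\qquad f_a(c)=\frac{2\tau_ac-1}{\sqrt{cW_{aa}}},\qquad c_a=\bigg(\frac{\sqrt{W_{aa}}+\sqrt{W_{aa}+8\tau_a}}{4\tau_a}\bigg)^2.
\]
Then $c_a$ is the only zero of $F_{\{a\}}=2\sqrt c\,(f_a-1)$. In the variables $U_a=\sqrt{W_{aa}}\,u_a$, we have $\nu^2=U_1^2+2kU_1U_2+U_2^2$ and
\[
\frac{F_{\{1,2\}}(c)}{2\sqrt c}=\max_{\nu=1}\big(f_1(c)U_1+f_2(c)U_2\big)-1.
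\]
This function increases strictly from $-\infty$ to $\infty$. Its zero satisfies~\eqref{criterion} unless it equals $c_1$ or~$c_2$. It equals $c_1$ exactly when $U_1+f_2(c_1)U_2\le\nu$ for all $U_1,U_2\ge0$, that is, when $f_2(c_1)\le k$. Consequently,~\eqref{PRC} has a left-invariant naturally reductive solution if and only if
\[
\min\{f_2(c_1),f_1(c_2)\}>k.
\]
In that case, $c$ is unique, and $g\in\M_K$ is unique up to scaling.
\end{example}

\end{document}
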